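# Universality classes of thermodynamic curvatures at degenerate critical points of AdS black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** At an ordinary critical point the normalized intrinsic curvature obeys $R_Nt^2\to-1/8$ along the coexistence curve, where $t=T/T_c-1$. We determine what replaces this law at degenerate critical points. An analytic equation of state is assigned a type $(m,n)$ through its leading terms $at\omega^m-b\omega^n$, where $\omega=V/V_c-1$. For every black hole with $C_V=0$ we obtain the exact amplitudes of the intrinsic and extrinsic curvatures, and they depend on $(m,n)$ alone. The same amplitudes hold for all analytic free energies of that type if and only if $n>2m$. For a cubic critical isotherm we find the leading behavior of $R_N$ with no restriction on the temperature dependence. Finally, we show that every type with $m<n$ is realized by a spherical AdS black hole with a regular exterior.

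## 1 Introduction

Once the cosmological constant is regarded as a pressure [1], a charged AdS black hole undergoes a small-large phase transition much like that of the van der Waals (VdW) fluid [2]. Thermodynamic geometry [3] probes this transition through the curvature of the state space. Since the heat capacity $C_V$ of such a black hole vanishes, Wei, Liu and Mann introduced the normalized curvature $R_N=C_VR$ and found $R_Nt^2\to-1/8$ at coexistence [4].

Hosseini Mansoori, Rafiee and Wei [5] added the normalized extrinsic curvature $K_N$ of the isotherms, building on Ref. [6]. For the VdW fluid and for charged AdS black holes they obtained

$$
(R_Nt^2,\;K_N|t|)\to
\begin{cases}(-\tfrac12,-\tfrac12)&\text{on the critical isochore},\\[2pt](-\tfrac18,-\tfrac14)&\text{on the coexistence curve}.\end{cases}\tag{1.1}
$$

They also proposed the general coexistence amplitude $-(\gamma'-\beta)^2/2$ for $R_Nt^2$. Rotating black holes and boundary field theories were examined later [7]. Hu et al. [8] derived the value $-1/8$ for any equation of state with $\partial_T\partial_VP\neq0$ and $\partial_V^3P\neq0$, taking $C_V$ zero or constant. They left open the case in which one of these derivatives vanishes.

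Such degenerate critical points do occur. They appear in Lovelock gravity [9] and in the black hole with conformal anomaly [10], and their exponents follow from a Taylor expansion [10,11]. To our knowledge, the curvature has been studied at them only in individual models with a cubic critical isotherm. Ref. [12] treats the anomaly black hole, and Ref. [13] finds numerically the exponent 3 for the quantum BTZ black hole.

In this paper we treat critical points of arbitrary degeneracy. Our results are as follows.

1. If $P$ is linear in $T$, or if $n>2m$, then $R_Nt^2\to-A^2/2$ and $K_Nt\to A/2$, with $A$ given by Eqs. (3.3), (3.6) and (3.8). This covers every analytic critical point of a black hole with $C_V=0$. Eq. (1.1) is the case $(m,n)=(1,3)$, and the formula $-(\gamma'-\beta)^2/2$ fails in general.
2. The condition $n>2m$ is sharp. For $m<n<2m$, an arbitrarily small $t^2$ term in the pressure changes the exponent of $R_N$.
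3. For $n=3$, Eq. (4.4) gives the behavior of $R_N$ for every analytic free energy.
4. Every type with $m<n$ occurs for a black hole whose matter obeys the weak energy condition.

The curvatures are computed in Section 2. Section 3 derives the universal amplitudes, and Section 4 finds the limits of their universality. Sections 5 and 6 deal with black holes in four and higher dimensions, and we conclude in Section 7.

## 2 Thermodynamic curvatures

Let the free energy $F(T,V)$ be analytic near the critical point, with $P=-\partial_VF$ and $C\equiv C_V=-T\partial_T^2F$. Below, the subscripts $T,V,t,\omega,\xi$ on $P,E,G,\Phi$ denote partial derivatives. The metric of Refs. [4,5] is

$$
dl^2=E\,dT^2+G\,dV^2,\qquad E=\frac{C}{T^2},\qquad G=-\frac{P_V}{T}.\tag{2.1}
$$

In the sign convention of those papers, its scalar curvature is

$$
R=\frac{E_{VV}+G_{TT}}{EG}-\frac{E_V(EG)_V+G_T(EG)_T}{2E^2G^2}.
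$$

Define $y=TP_{TV}/P_V$. The Maxwell relation $\partial_VC=TP_{TT}$ gives $E_V=P_{TT}/T$. We also have $G_T=G(y-1)/T$ and $E_{VV}+G_{TT}=2G(1-y)/T^2$. Substitution yields

$$
R_N=CR=\frac{1-y^2}{2}+\frac{T^2P_{TT}P_{VV}}{2P_V^2}+\frac{T^3P_{TT}^2}{2CP_V}+\frac{(1-y)\,T\,\partial_TC}{2C}.\tag{2.2}
$$

The isotherms have the unit normal $-E^{-1/2}\partial_T$. Its divergence is $K=-G_T/(2G\sqrt E)$, so that

$$
K_N=\sqrt C\,K=\frac{1-y}{2}.\tag{2.3}
$$

We assume throughout that either $C>0$ at the critical point or $C\equiv0$. In the second case the Maxwell relation makes $P$ linear in $T$, and $R_N$ is defined by the first term of (2.2), as in Refs. [4,5]. Notice that a constant $C$ is consistent only with $P_{TT}=0$. The remaining terms of (2.2) will be essential in Section 4.

## 3 van der Waals-like fluids

In the variables $t=T/T_c-1$ and $\omega=V/V_c-1$, the equation of state reads

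$$
P=P_c+t\left[a_0+a\omega^m+O(\omega^{m+1})\right]-b\omega^n+O(\omega^{n+1})+t^2\Pi(t,\omega).\tag{3.1}
$$

Here $a\ne0$, the first remainder and the second depend on $\omega$ only, and $\Pi$ is analytic. We take the critical state to be a strict local minimum of $F+P_cV$, which means that $b>0$ and that $n\ge3$ is odd. We call $(m,n)$ the *type* of the critical point, and set $m=\infty$ if the square bracket is constant.

If $P$ is linear in $T$ and $m\ge n$, then $P_\omega=-\omega^{n-1}(nb+o(1))$ and there is no transition. We therefore take $m<n$ and write $\ell=n-m$. In the rest of this section we assume that

$$
P\text{ is linear in }T,\qquad\text{or}\qquad n>2m.\tag{3.2}
$$

**Scaling form.** Let $(t,\omega)\to0$ in such a way that $X=b\omega^\ell/(at)$ tends to a finite limit different from $0$ and $m/n$. Then $|t|$ is of order $|\omega|^\ell$. Under (3.2), either $\Pi=0$ or $\ell>m$, and in both cases

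$$
P_\omega=at\omega^{m-1}\left(m-nX+o(1)\right),\qquad P_{t\omega}=ma\omega^{m-1}(1+o(1)),\qquad P_{\omega\omega}=O(\omega^{n-2}).
$$

Hence $ty\to m/(m-nX)$. After multiplication by $t^2$, the last three terms of (2.2) are $O(|\omega|^{n-2m})$, $O(|\omega|^{n-2m+1})$ and $O(t)$. The first two of these vanish identically when $P$ is linear in $T$. We conclude that

$$
\boxed{\;R_Nt^2\to-\frac{A^2}{2},\qquad K_Nt\to\frac A2,\qquad A=\frac{m}{nX-m}.\;}\tag{3.3}
$$

For $m=1$ the limit $X=0$ is also allowed, because there $P_\omega=at(1+o(1))$, $P_{t\omega}\to a$ and $P_{\omega\omega}\to0$. Thus the isochore values in (1.1) hold for every $n$.

**Maxwell construction.** We next find the values of $X$ at coexistence. Fix a small interval $I$ around $\omega=0$. Two phases coexist when, for some pressure near $P_c$, the function $F+PV$ has two distinct absolute minima in $I$.

The polynomial $p(x)=x^m-x^n$ decreases, rises on a single interval, and decreases again. The equal-area rule for $p$ therefore has exactly one solution $x_-<x_+$, and $p'<0$ outside the open interval $(x_-,x_+)$. Suppose that, as $t\to0$ from one side,

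$$
P(t,\omega_0+sx)=P_0+b_ts^n\,p_t(x),\tag{3.4}
$$

where $\omega_0$, $s$, $P_0$ and $b_t>0$ depend on $t$, and $\omega_0,s\to0$. Suppose also that

- (i) $p_t\to p$ with two derivatives on bounded intervals;
- (ii) $p_t'(x)\le-x^{n-1}$ for $|x|\ge L$ within $I$, with $L$ independent of $t$.

*Then for small $t$ there is exactly one coexisting pair, and it lies at $x_\pm+O(\|p_t-p\|)$*, the norm being the $C^1$ norm on a bounded interval.

To prove this, note that $s^{n+1}>0$. Up to a constant and a positive factor, $F+PV$ is therefore $\lambda x-\int_0^xp_t$, where $\lambda$ is the rescaled pressure. Its minima are interior to $I$ and solve $p_t(x)=\lambda$. By (i) and (ii), this equation has several roots only when $\lambda$ and $x$ are bounded. Coexisting minima thus converge, along subsequences, to absolute minima of $\lambda x-\int_0^xp$.

At such a limit point $p'<0$, so the potential is strictly convex nearby and two distinct minima cannot share the limit. The limits must then be $x_-$ and $x_+$. The three Maxwell equations for $(x_-,x_+,\lambda)$ have the Jacobian $-p'(x_-)p'(x_+)(x_+-x_-)\ne0$. The implicit function theorem gives a unique nearby solution with the stated error. The same compactness argument shows that these two minima are absolute, which completes the proof.

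For the equation of state (3.1) we take $\omega_0=0$, $P_0=P(t,0)$, $b_t=b$ and

$$
s^\ell=at/b.\tag{3.5}
$$

The term $\Pi$ contributes only $O(|s|^{n-2m+1})$ to $p_t'$ and $p_t''$, so (i) follows from (3.2). Condition (ii) holds for small $I$, because $p_t'=-nx^{n-1}(1+O(\omega))+O(|x|^{m-1})+o(1)$. The two phases consequently have $X\to X_\pm=x_\pm^\ell$. Their critical exponents are $\beta=1/\ell$, $\gamma'=(n-1)/\ell$ and $\delta=n$.

**Odd $m$.** Now $\ell$ is even, and (3.5) selects the side $at>0$. Since $p$ is odd, $x_\pm=\pm1$, and both phases have

$$
\boxed{\;A_\pm=\frac{m}{n-m}=\gamma'+\beta-1.\;}\tag{3.6}
$$

For type $(1,3)$ this gives $R_Nt^2\to-1/8$ and $K_Nt\to1/4$. The number $-1/4$ quoted in Ref. [5] for $t<0$ is the limit of $K_N|t|$.

The expression $\gamma'-\beta$ proposed there agrees with (3.6) only when $\beta=1/2$. For type $(1,5)$ it would give $R_Nt^2\to-9/32$, whereas the true limit is $-1/32$. The temperature derivative in $y$ is taken at fixed volume, and it cannot be replaced by a derivative along the coexistence curve.

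**Even $m$.** Now $\ell$ is odd, so two phases coexist on both sides of $T_c$. Since $x_-<0<x_+$, we may write $x_\pm=\pm ze^{\pm\theta}$ with $z>0$. Equality of the pressures gives $z^\ell=\sinh m\theta/\cosh n\theta$, and hence $\theta>0$. The equal-area rule $\int_{x_-}^{x_+}xp'(x)\,dx=0$ becomes

$$
m(n+1)\cosh[(m+1)\theta]\cosh n\theta=n(m+1)\sinh m\theta\,\sinh[(n+1)\theta].\tag{3.7}
$$

Each positive root of (3.7) gives a Maxwell pair, so there is exactly one. The amplitudes are

$$
\boxed{\;A_\pm=\frac{m}{nX_\pm-m},\qquad X_\pm=\pm\frac{e^{\pm\ell\theta}\sinh m\theta}{\cosh n\theta}.\;}\tag{3.8}
$$

From $X_+>m/n$ and $X_-<0$ we get $A_+>0$ and $-1<A_-<0$. The extrinsic curvature therefore has opposite signs in the two phases.

The family $n=m+1$ is especially simple. The identity $\sinh[(n-1)\theta]\sinh[(n+1)\theta]=\cosh^2n\theta-\cosh^2\theta$ reduces (3.7) to $\cosh n\theta=n\cosh\theta$. Equivalently, $\cosh m\theta+\sinh m\theta\tanh\theta=m+1$. It follows that $nX_\pm-m=(\tanh\theta\pm1)\sinh m\theta-m=1-e^{\mp m\theta}$, and so

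$$
A_\pm=\frac{n-1}{1-e^{\mp(n-1)\theta}},\qquad A_++A_-=n-1,\qquad\cosh n\theta=n\cosh\theta.\tag{3.9}
$$

For $n=3$ and $n=5$ the root is given by $\cosh2\theta=2$ and $\cosh2\theta=3/2$, respectively.

**Equality of the two curvatures.** Ruppeiner showed that coexisting phases have asymptotically equal $R$ in the scaling description of ordinary fluids [14]. For odd $m$ this equality follows from (3.6). For even $m$ it requires $1/A_++1/A_-=0$, which by (3.8) is

$$
n\sinh\ell\theta\,\sinh m\theta=m\cosh n\theta\quad\Longleftrightarrow\quad\ell\tanh\ell\theta\,\tanh m\theta=m.\tag{3.10}
$$

Given (3.10), Eq. (3.7) is equivalent to $(n+1)\cosh[(m+1)\theta]\sinh\ell\theta=(m+1)\sinh[(n+1)\theta]$. Using $n+1=\ell+(m+1)$, we can write this as

$$
\ell\tanh\ell\theta=(m+1)\tanh[(m+1)\theta],
$$

which holds only for $\ell=m+1$. Conversely, for $\ell=m+1$ Eq. (3.10) has a positive root, and this root then solves (3.7). In that case $A_\pm=\pm\tanh\ell\theta$, and (3.10) gives $|A_\pm|>m/(m+1)\ge2/3$.

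We have thus obtained two criteria under the assumption (3.2). *The two phases have the same limit of $R_Nt^2$ if and only if $m$ is odd or $n=2m+1$. This common limit is $-1/8$ if and only if $m$ is odd and $n=3m$.* The lowest types are collected in Table 1.

| $(m,n)$ | $\beta$ | $\lim R_Nt^2$ | $\lim K_Nt$ | valid for |
|---|---|---|---|---|
| $(1,3)$ | $1/2$ | $-1/8$ | $1/4$ | all analytic $F$ |
| $(1,5)$ | $1/4$ | $-1/32$ | $1/8$ | all analytic $F$ |
| $(2,5)$ | $1/3$ | $-2/5$ | $\pm1/\sqrt5$ | all analytic $F$ |
| $(2,3)$ | $1$ | $-(2\pm\sqrt3)$ | $(1\pm\sqrt3)/2$ | $P$ linear in $T$ |
| $(3,5)$ | $1/2$ | $-9/8$ | $3/4$ | $P$ linear in $T$ |
| $(4,5)$ | $1$ | $-(28\pm12\sqrt5)/5$ | $1\pm3/\sqrt5$ | $P$ linear in $T$ |

*Table 1: Exact amplitudes along the coexistence curve for $n\le5$.*

## 4 Fluids with nonlinear temperature dependence

**Sharpness of the threshold.** Since $n$ is odd, the alternative to $n>2m$ is $n<2m$. Let $m<n<2m$, and start from any free energy of this type with $C>0$ and $P$ linear in $T$. Adding $-\varepsilon t^2(V-V_c)$ to it shifts the pressure by $\varepsilon t^2$. The type, the coexisting volumes and $y$ are unchanged.

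The second term of (2.2), however, is now of order $|s|^{-n}$. The first is $O(|s|^{-2\ell})$ with $2\ell<n$, and the third is $O(|s|^{1-n})$. Therefore

$$
R_N^\pm=\frac{\varepsilon\,p''(x_\pm)}{b\,s^n\,p'(x_\pm)^2}\,(1+o(1))\propto|t|^{-n/(n-m)}.\tag{4.1}
$$

Here $p''=x^{m-2}[m(m-1)-n(n-1)x^\ell]$ is negative at $x_+$ and positive at $x_-$. For every $\varepsilon\neq0$, the quantity $R_Nt^2$ thus tends to $+\infty$ in one phase and to $-\infty$ in the other.

Combining this with Section 3, we see that *the amplitudes of type $(m,n)$, $m<n$, are common to all analytic free energies if and only if $n>2m$.* In terms of exponents the criterion is $\beta\delta<2$. It says that the critical part $|t|^{\beta\delta}$ of the pressure must dominate a regular $t^2$ background.

**Cubic critical isotherms.** For $n=3$ we can drop all conditions on $m$ and $\Pi$. The equation $P_{\omega\omega}=0$ defines an analytic curve $\omega_0(t)$. With $\xi=\omega-\omega_0(t)$, we have

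$$
P=\Phi(t,\xi)=P_0(t)+\mu(t)\,\xi-b_t\,\xi^3+O(\xi^4),\qquad b_t\to b.
$$

The isotherm is monotonic when $\mu\le0$, so coexistence requires $\mu>0$. Let $\mu$ vanish to order $k$ at $t=0$, and put $s=\sqrt{\mu/b_t}$. Then (3.4) holds with $p_t=x-x^3+O(s)$, and the phases lie at $\xi=\pm s+O(s^2)$. In particular $\gamma'=k$. At the two phases,

$$
\begin{aligned}
\Phi_\xi&=-2\mu+O(s^3),&\Phi_{\xi\xi}&=\mp6b_ts+O(s^2),\\
\Phi_{t\xi}&=\mu'+O(s^2),&\Phi_{tt}&=P_0''+\mu''\xi+O(s^3).
\end{aligned}\tag{4.2}
$$

Let $c=\partial_t\ln C$ at fixed volume, with $c=0$ if $C\equiv0$. The chain rule gives $P_{t\omega}=\Phi_{t\xi}-\omega_0'\Phi_{\xi\xi}$ and

$$
P_{tt}P_{\omega\omega}-P_{t\omega}^2=(\Phi_{tt}-\omega_0''\Phi_\xi)\,\Phi_{\xi\xi}-\Phi_{t\xi}^2.
$$

Eq. (2.2) then takes the form

$$
\frac{R_N}{(1+t)^2}=\frac{\left[\Phi_{tt}-(\omega_0''-c\,\omega_0')\Phi_\xi\right]\Phi_{\xi\xi}-\Phi_{t\xi}^2}{2\Phi_\xi^2}+O\!\left(\frac1{|t|}+\frac{P_{tt}^2}{\mu}\right).\tag{4.3}
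$$

Define the analytic function $D(t)=P_0''+2\mu(\omega_0''-c\,\omega_0')$, with $c$ evaluated on the curve $\omega_0$. By (4.2), the square bracket in (4.3) equals $D+\mu''\xi+O(s^3)$. The numerator is therefore

$$
\mp6bsD\,(1+o(1))-\left[6k(k-1)+k^2+o(1)\right]\frac{\mu^2}{t^2},
$$

and the denominator is $8\mu^2(1+o(1))$. Moreover $P_{tt}=D+O(s+|\mu'|)$, so the remainder in (4.3) is $o(t^{-2})+o(|D|/s^3)$. We arrive at

$$
\boxed{\;R_N^\pm=-\frac{k(7k-6)+o(1)}{8\,t^2}\;\mp\;\frac{3D(t)}{4b\,s^3}\,(1+o(1)),\;}\tag{4.4}
$$

where the upper sign refers to the larger volume.

This formula has three direct consequences.

- For $k=1$ the second term is $O(|t|^{-3/2})$. We recover the value $-1/8$ of Ref. [8], now for an arbitrary analytic $C_V$.
- For $k\ge2$ at least one phase has $R_Nt^2\le-2+o(1)$. As a check, $P=P_c+t\omega^2-\omega^3$ has $k=2$, $s=|t|/\sqrt3$ and $D=4t/9$. Eq. (4.4) then gives $-(2\pm\sqrt3)$, in agreement with Table 1.
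- For $k\geq2$ one has $D(0)=P_{tt}(0,0)$. If this is nonzero, $R_N$ diverges with the exponent $3\gamma'/2$ and has opposite signs in the two phases.

For $k=2$ the last case gives the exponents 2 and 3 for the response function and the curvature. The same pair was found numerically in Ref. [13], although we have not checked our hypotheses for that black hole.

## 5 4D charged AdS black holes

When the entropy depends on the volume alone, $C_V$ vanishes and Section 3 applies without further conditions. In terms of the inverse horizon radius $u=1/r_h$, we write

$$
\partial_uP=\sigma(u)\left[T-T_s(u)\right],\tag{5.1}
$$

where $T_s$ is the spinodal temperature. At the critical point, $\sigma$ vanishes to order $m-1$ and $T_s-T_c$ vanishes to order $n-m$. The type can thus be read off directly.

Consider first Einstein gravity with a source $T^t{}_t=T^r{}_r=-\rho(u)$, where the function $\rho$ is held fixed. The equation of state is

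$$
P=\frac{Tu}{2}-\frac{u^2}{8\pi}+\rho(u),\qquad\sigma=\frac12,\qquad T_s=\frac{u}{2\pi}-2\rho'(u).
$$

Here $m=1$ for every analytic $\rho$. The only possible amplitudes are therefore

$$
R_Nt^2\to-\frac{1}{2(n-1)^2},\qquad K_Nt\to\frac{1}{2(n-1)},\qquad n=3,5,7,\dots\tag{5.2}
$$

All of them occur. To see this we tune the couplings of a polynomial electrodynamics, in the spirit of Ref. [15]. Define $\rho$ by

$$
\rho'''=c_n\,u\,(1-u^4)^{n-3},\qquad\rho=O(u^4),
$$

where $c_n>0$ is fixed by $\rho''(1)=1/4\pi$. This $\rho$ is a polynomial in $u^4$. It is the energy density of a magnetic charge whose Lagrangian is a polynomial in $F_{\mu\nu}F^{\mu\nu}$. Since $\rho,\rho'\ge0$, the weak energy condition holds.

We have $T_s'(1)=0$ and $T_s''=-2c_nu(1-u^4)^{n-3}$. Hence $T_s$ has a single maximum, of order $n-1$, at $u=1$. This is a critical point of type $(1,n)$, with $T_c=T_s(1)>0$ and $P_c=\frac12\int_0^1(T_c-T_s)\,du>0$. The case $n=3$ is the Reissner-Nordström-AdS black hole. The case $n=5$ is a charged AdS black hole with amplitude $-1/32$.

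An even $m$ is provided by the black hole with conformal anomaly, whose equation of state is [10]

$$
P=\frac{Tu}{2}-\frac{u^2}{8\pi}-2\alpha Tu^3+\frac{(Q^2-2\alpha)u^4}{8\pi}.
$$

At $Q^2=8\alpha$ it gives $\sigma=(1-12\alpha u^2)/2$ and $T_s=u/2\pi$, so the type is $(2,3)$. Above $T_c$, the limit of $R_Nt^2$ is $-(2+\sqrt3)$ for the small black hole and $-(2-\sqrt3)$ for the large one. Below $T_c$ the two values are exchanged. The curvature of this model is the subject of Ref. [12], and we claim no priority for this particular case.

## 6 Higher-dimensional AdS black holes

For the $d$-dimensional charged AdS black hole of Ref. [5], $\sigma$ is constant and

$$
\frac{T_s}{T_c}=\frac{(2d-5)\hat u-\hat u^{2d-5}}{2d-6},\qquad\hat u=\frac{u}{u_c}.
$$

The maximum at $\hat u=1$ is nondegenerate. The type is thus $(1,3)$, and (1.1) is exact for all $d\ge4$.

The remaining types arise in Lovelock gravity. Write the metric function as $f=\kappa-r^2\psi$, where $\kappa$ is the horizon curvature. Let $W(\psi)=\psi+\alpha_2\psi^2+\dots$ be the Lovelock polynomial. For a source of the form used in Section 5, the field equations integrate to [16]

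$$
r^{d-1}\left[\tilde P+W(\psi)\right]=\tilde M-(d-1)\int_r^\infty\tilde\rho\;r'^{\,d-2}\,dr'.\tag{6.1}
$$

Here $\tilde P$ and $\tilde\rho$ are $P$ and $\rho$ multiplied by $16\pi/[(d-1)(d-2)]$, and $\tilde M$ is proportional to the mass. The entropy and the volume $V\propto r_h^{d-1}$ depend on $r_h$ only. Differentiating (6.1) and using $f(r_h)=0$ and $f'(r_h)=4\pi T$, we find

$$
(d-1)\left[\tilde P-\tilde\rho+W(\kappa u^2)\right]=(4\pi T+2\kappa u)\,u\,W'(\kappa u^2).\tag{6.2}
$$

**Isolated critical points.** The black holes of Dolan et al. [9] have $\kappa=-1$, $\rho=0$ and $W=[(1+\alpha\psi)^n-1]/(n\alpha)$, with $n$ odd and $d\ge2n+1$. Put $Y=1-\alpha u^2$ and $T_c=1/(2\pi\sqrt\alpha)$. Eq. (6.2) becomes

$$
\tilde P-\frac1{n\alpha}=\frac{Y^{n-1}}{\alpha(d-1)}\left[2t-\frac{d-1-n}{n}\,Y+O(tY,Y^2)\right].
$$

Since $Y\simeq2\omega/(d-1)$, the type is $(n-1,n)$. The amplitudes are therefore given by (3.9) for every order $n$, independently of $d$ and $\alpha$. In particular, the two limits of $K_Nt$ add up to $(n-1)/2$.

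**Realization of all types.** Let $n\ge3$ be odd, $1\le m<n$ and $d\ge\max(4,2m+1)$. We take $\kappa=1$ and the Lovelock polynomial of order $m$ defined by

$$
W'(\psi)=\int_0^1(1-\psi z^2)^{m-1}dz,\qquad h(u)\equiv uW'(u^2)=\int_0^u(1-z^2)^{m-1}dz.
$$

Differentiation of (6.2) gives

$$
\partial_uP=\frac{d-2}{4}\,h'\,(T-T_0)+\rho',\qquad T_0=\frac1{2\pi}\left[(d-2)\frac{h}{h'}-u\right].
$$

On $(0,1)$ we have $h\ge uh'$, so $T_0\ge u/2\pi$ there.

Set $T_c=1/4\pi$ and fix a small $\eta>0$. Choose a smooth function $T_s$ on $[0,1+\eta]$ such that

- $T_s=T_0-u^{2d-5}/h'$ near $u=0$;
- $T_s=T_c-(1-u)^{n-m}$ near $u=1$;
- $0<T_s\le T_0$ and $T_s<T_c$ on $(0,1)$.

Both local expressions obey the inequalities in their own regions, so a partition of unity provides such a function. Now define the source by $\rho(0)=0$ and

$$
\rho'=\frac{d-2}{4}\,h'\,(T_0-T_s).
$$

The product $h'T_0$ is a polynomial, so $\rho$ is smooth, and it is analytic near $u=1$. At large radius it has the Coulomb form $\rho=u^{2d-4}/8$. Further, $\rho'\ge0$ on $[0,1]$ and $\rho'(1)>0$, so $\rho,\rho'\ge0$ up to $1+\eta$. The tangential pressure satisfies $\rho+p_\perp=u\rho'/(d-2)$, and the weak energy condition follows.

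Eq. (5.1) now holds with $\sigma=(d-2)h'/4$ and with the chosen $T_s$. Hence $u=1$ is a critical point of type $(m,n)$ with $b>0$, and $P_c=\int_0^1\sigma\,(T_c-T_s)\,du>0$.

It remains to check the exterior. Integrating (5.1) from $u=0$, we get

$$
\frac{d-2}{4}\,Th=P+\int_0^u\sigma\,T_s\,du.
$$

The right side is positive for $u\le1+\eta$ and $P$ near $P_c$. Let $\tilde M(r)$ be the mass parameter of the solution with horizon radius $r$ at this pressure. Eqs. (6.1) and (6.2) give $d\tilde M/dr=4\pi r^{d-2}Th>0$. For $r>r_h$, it follows that

$$
W(\psi(r))=W(r^{-2})-r^{1-d}\left[\tilde M(r)-\tilde M(r_h)\right]<W(r^{-2}).
$$

We have $W'>0$ on $(-\infty,(1+\eta)^2]$, and $W\to-\infty$ as $\psi\to-\infty$. The equation above therefore has a smooth solution with $\psi<r^{-2}$, that is, with $f>0$. At infinity $\psi$ tends to the negative root of $W=-\tilde P$. Both coexisting phases are thus asymptotically AdS black holes, regular on and outside the horizon.

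## 7 Conclusions and discussions

We have shown that the amplitudes (1.1) belong to the first of an infinite family of universality classes, labelled by two integers. For black holes with $C_V=0$ and an analytic equation of state, the family is complete: its amplitudes are given by (3.6) and (3.8), and every member is realized. For these black holes this settles the degenerate case left open in Ref. [8]. It also corrects the exponent formula of Ref. [5].

For general free energies, universality survives exactly when $n>2m$. Beyond this threshold, the volume dependence of $C_V$ can control the divergence and reverse its sign in one phase. Eq. (4.4) describes this effect at every cubic critical point.

Some questions remain. For $n\ge5$, $n<2m$ and nonlinear temperature dependence, we have not listed all possible behaviors. Our notion of coexistence is local, so a distant branch of solutions could have lower free energy in a given model. We have also not examined the dynamical stability of the black holes constructed in Sections 5 and 6.

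## References

[1] D. Kastor, S. Ray and J. Traschen, Class. Quant. Grav. 26 (2009) 195011, arXiv:0904.2765.

[2] D. Kubizňák and R. B. Mann, JHEP 07 (2012) 033, arXiv:1205.0559.

[3] G. Ruppeiner, Rev. Mod. Phys. 67 (1995) 605.

[4] S.-W. Wei, Y.-X. Liu and R. B. Mann, Phys. Rev. Lett. 123 (2019) 071103; Phys. Rev. D 100 (2019) 124033, arXiv:1909.03887.

[5] S. A. Hosseini Mansoori, M. Rafiee and S.-W. Wei, *Universal criticality of thermodynamic curvatures for charged AdS black holes*, arXiv:2007.03255.

[6] S. A. Hosseini Mansoori, B. Mirza and E. Sharifian, Phys. Lett. B 759 (2016) 298.

[7] S.-W. Wei and Y.-X. Liu, arXiv:2106.06704; M. Rafiee, S. A. Hosseini Mansoori, S.-W. Wei and R. B. Mann, arXiv:2107.08883.

[8] Y.-P. Hu, L. Cai, X. Liang, S.-B. Kong and H. Zhang, Phys. Lett. B 822 (2021) 136661, arXiv:2010.09363.

[9] A. M. Frassino, D. Kubizňák, R. B. Mann and F. Simovic, JHEP 09 (2014) 080, arXiv:1406.7015; B. P. Dolan, A. Kostouki, D. Kubizňák and R. B. Mann, Class. Quant. Grav. 31 (2014) 242001, arXiv:1407.4783.

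[10] Y.-P. Hu et al., *Quantum anomaly triggers the violation of scaling laws in gravitational system*, arXiv:2410.23783.

[11] K. Bhattacharya, B. R. Majhi and S. Samanta, *Van der Waals criticality in AdS black holes: a phenomenological study*, arXiv:1709.02650.

[12] *Insight into the microstructures of black holes with quantum-triggered violations*, arXiv:2411.13435.

[13] S. A. Hosseini Mansoori, J. F. Pedraza and M. Rafiee, *Criticality and thermodynamic geometry of quantum BTZ black holes*, arXiv:2403.13063.

[14] G. Ruppeiner, *Thermodynamic curvature from the critical point to the triple point*, arXiv:1208.3265.

[15] M. Tavakoli, J. Wu and R. B. Mann, JHEP 12 (2022) 117, arXiv:2207.03505.

[16] J. T. Wheeler, Nucl. Phys. B 273 (1986) 732; R.-G. Cai, Phys. Lett. B 582 (2004) 237; D. Kastor, S. Ray and J. Traschen, Class. Quant. Grav. 27 (2010) 235014.
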